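# Empirical likelihood based testing for regression up to the boundary of the support

Claude

*Autonomous unpublished manuscript*

**Abstract:** The empirical likelihood test of Van Keilegom, Sánchez Sellero and González Manteiga for a regression model requires the variance of the underlying marked empirical process to be bounded away from zero. This excludes the usual process indexed by orthants. We remove the restriction for parametric models, with two moments on the errors. Once orthants with fewer than $k_n$ observations are discarded, the multiplier bootstrap is valid for the supremum and the integral statistic. For regular designs the supremum has an explicit Gumbel limit that does not depend on the model. It suffices that $k_n\to\infty$ for one covariate and $k_n/\log\log n\to\infty$ for several, and neither requirement can be weakened. Some condition on the design is shown to be unavoidable, whatever the trimming. In the general semiparametric setting, the convex hull assumption of the original theorem is redundant, and consistency needs one moment instead of four.

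**Contents**

1. Introduction
2. General test procedure
3. Application of the general results to specific models

Appendix: Proofs

References

## 1. Introduction

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(X,Y)\in\mathbb R^d\times\mathbb R$, and put $m(x)=E(Y|X=x)$. The hypothesis to be tested is
$$H_0:\ m=\gamma(\cdot,\theta,g)\quad\text{for some }\theta\in\Theta,\ g\in\mathcal G,$$
where $\gamma$ is known, $\theta$ is a finite-dimensional parameter and $g$ is a function.

The test of [22] computes an empirical likelihood ratio at each point of a marked empirical process, and takes the supremum or an integral of these ratios. Its main theorem, which builds on [12], assumes that the variance of the process is bounded away from zero. The original process of [8] and [19], which cumulates residuals over the orthants $\{X\le x\}$, is therefore excluded. In [22] the orthants are replaced by sets that always contain a fixed part of the support, and this dilutes departures located near the boundary.

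We develop the theory for the orthants themselves. We find how many observations an orthant must contain, prove that the bootstrap remains valid, and obtain the limit laws of both statistics. One would like to do this with finite variance and no condition on the distribution of $X$. We prove that this is impossible, and give a condition that covers continuous univariate designs, densities bounded above and below on a cube, and correlated normal designs.

The limit of the supremum is of the type found in [7]. For standardized sums of i.i.d. variables that limit needs more than a finite variance ([11]; see also [9]). For self-normalized sums a finite variance suffices [6]. These results concern a single sequence of partial sums. For empirical likelihood, [23] obtain an extreme value limit in the change-point problem under higher moments. Recently, [17] proved a law of the iterated logarithm for a related statistic, with data that are bounded or lie in an envelope $o(\sqrt{n/\log\log n})$.

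In regression, [1] derive an extreme value limit for studentized sums over rectangles. They assume exponential moments and windows whose expected count is of larger order than $(\log n)^4$ at the smallest scales. Anderson–Darling functionals of marked empirical processes are treated in [20], and kernel based empirical likelihood tests in [3]. The role of dimension for the standardized empirical distribution function is studied in [10], and the failure of Gaussian critical values for multiscale statistics in [13]. We know of no earlier result for empirical likelihood over shrinking orthants.

Section 2 states the general results and shows that they are sharp. Section 3 checks their conditions for particular models and designs. All proofs are in the Appendix.

## 2. General test procedure

Let $\hat\varepsilon_i=Y_i-\gamma(X_i,\hat\theta,\hat g)$. For a weight function $L$ and $u$ in an index set $U$, put $A_i(u)=L(X_i,u,\hat\theta,\hat g)\hat\varepsilon_i$ and
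$$R_n(u)=n^{-1/2}\sum_{i=1}^nA_i(u),\qquad \hat T(u)=n^{-1}\sum_{i=1}^nA_i^2(u).$$
The empirical likelihood statistic and its dual form [15] are
$$\ell(u)=-2\log\sup\Big\{\prod_i nw_i: w_i\ge0,\ \sum_iw_i=1,\ \sum_iw_iA_i(u)=0\Big\}=2\sup_\lambda\sum_i\log(1+\lambda A_i(u)),$$
where the logarithm of a nonpositive number is $-\infty$. Thus $\ell(u)=\infty$ when the nonzero $A_i(u)$ exist and all have one sign. The test statistics are $S_n=\sup_U\ell$ and $T_n=\int_U\ell\,d\mu_n$, for a measure $\mu_n$.

Theorem 2.1 of [22] states that $\ell$ converges weakly to $W^2$, where $W=R/\sqrt T$, under the following conditions.

- **(C0)** $\ell$ is finite on $U$ with probability tending to one.
- **(C1)** $R_n$ has an i.i.d. representation and converges weakly to a centered Gaussian process $R$.
- **(C2)** $\sup_U|\hat T-T|\to_P0$, where $0<\inf_UT\le\sup_UT<\infty$.
- **(C3)** $\sup_U\max_i|A_i|=o_P(n^{1/2})$.

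For consistency it assumes (C2) and, for a subset $U_0$ of $U$,

- **(C1')** $n^{1/2}/\inf_{U_0}|R_n|=O_P(1)$.
- **(C3')** $\sup_U\max_i|A_i|=o_P(n^{1/4})$.

We begin with an elementary strengthening in the same generality.

**Theorem 2.1.** *(a) If $\sup_U|R_n|=O_P(1)$ and (C2), (C3) hold, then $\sup_U|\ell-R_n^2/T|\to_P0$. In particular, (C0) follows from (C1)–(C3).*

*(b) Assume (C1') and $\sup_{U_0}\sum_i|A_i|=O_P(n)$, and let $M_n=\sup_{U_0}\max_i|A_i|$. Then $1/\inf_{U_0}\ell=O_P(M_n/n)$. If $M_n=o_P(n)$, then $S_n\to_P\infty$, and $T_n\to_P\infty$ provided $\mu_n(U_0)$ stays away from zero in probability.*

The two moment conditions in (b) follow from (C2), so (C3') is redundant. They also hold when the $A_i$ have i.i.d. envelopes with a finite first moment.

We now turn to the lower bound on $T$. From here on $L=I(X_i\le x)$, where $x$ ranges over the smallest closed box in $[-\infty,\infty]^d$ containing the support of $X$. Under $H_0$ write
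$$\varepsilon_i=Y_i-m(X_i),\qquad \Delta_i=\varepsilon_i-\hat\varepsilon_i,\qquad \sigma^2(x)=E(\varepsilon^2|X=x),$$
$$F(x)=P(X\le x),\qquad T(x)=E[\varepsilon^2I(X\le x)],\qquad N(x)=\sum_iI(X_i\le x).$$
An orthant with one observation has $\ell=\infty$ unless its residual vanishes, so some trimming is needed. For integers $k_n$ and a bounded weight $\omega\ge0$ define
$$\bar S_n=\sup_{N(x)\ge k_n}\ell(x),\qquad \bar T_n=\int_{N(x)\ge k_n}\ell(x)\,\omega(x)\,d\hat F(x),$$
where $\hat F$ is the empirical distribution of the $X_i$.

The bootstrap is that of [22]. Let $V_i$ be bounded i.i.d. multipliers with mean zero and variance one, independent of the data, and let
$$R_n^*(x)=n^{-1/2}\sum_iI(X_i\le x)(V_i\hat\varepsilon_i-\Delta_i^*).\tag{2.1}$$
The terms $\Delta_i^*$ account for estimation; see Section 3.1. The statistics $\bar S_n^*$ and $\bar T_n^*$ are obtained by replacing $\ell$ with $\ell^*=R_n^{*2}/\hat T$. We write $P^*$ for probability given the data.

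In the next conditions $\nu\ge1$ and $K$ are constants. The *$j$-th layer* is $\{x:e^{-j}<F(x)\le e^{1-j}\}$. An *$\eta$-box* is a box $[x^-,x^+]$ with $0<F(x^+)\le(1+\eta)F(x^-)$.

**(D0)** $k_n\to\infty$ and $k_n/n\to0$. If $\nu>1$, also $k_n/\log\log n\to\infty$.

**(D1)(i)** For all integers $j\ge1$ and all $\eta\in(0,1)$, the $j$-th layer is covered by at most $Kj^{\nu-1}\eta^{-K}$ $\eta$-boxes.
**(ii)** For each $\delta>0$ and all large $l$, there are at least $l^{\nu-\delta}$ points with $F(x)\ge e^{-l}$, any two of which satisfy $F(x\wedge x')\le\delta\sqrt{F(x)F(x')}$.

**(D2)** Almost surely, $\sigma^2(X)\ge1/K$ and $P(|\varepsilon|>y\,|\,X)\le P(\zeta>y)$ for all $y$, where $\zeta\ge0$ and $E\zeta^2<\infty$.

**(D3)** $n^{-1}\sum_i(|\sqrt n\Delta_i|^r+|\sqrt n\Delta_i^*|^r)=O_P(1)$ for some $r>2$.

**(D4)** $R_n$ converges weakly in $\ell^\infty$ to a tight centered Gaussian process $R$, and so does $R_n^*$ given the data, in probability.

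If $\varepsilon$ is independent of $X$, (D2) only asks for a finite positive variance. In the examples of Section 3.2, $\nu=d$. Put
$$h=\log(n/k_n),\qquad t=\log h,$$
and let $W=0$ where $T=0$.

**Theorem 2.2.** *Assume $H_0$ and (D0)–(D3).*

*(a) We have $\bar S_n/t\to_P2\nu$ and*
$$\sup_y|P(\bar S_n\le y)-P^*(\bar S_n^*\le y)|\to_P0 .$$
*The probability that $\bar S_n$ exceeds the conditional $(1-\alpha)$-quantile of $\bar S_n^*$ tends to $\alpha$.*

*(b) If (D4) also holds, then $\bar T_n\to_d\int W^2\omega\,dF$, which is finite almost surely. Given the data, $\bar T_n^*$ has the same limit, in probability.*

For regular designs the law of $\bar S_n$ can be made explicit.

**(D5)** $X$ has a density $f$ on $[0,1]^d$ that is bounded away from zero and infinity, and $f(x)\sigma^2(x)$ has a limit as $x\to0$.

The statistic $\bar S_n$ depends on the orthants only through the coordinatewise ranks of the $X_i$. It is therefore enough that (D5) holds after monotone transformations of the coordinates. For $d=1$ this is automatic under (D2) whenever $F$ is continuous: transforming by $T/T(\infty)$ makes $f\sigma^2$ constant.

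**Theorem 2.3.** *Assume $H_0$, (D2), (D3), (D5), and (D0) with $\nu=d$. Then, for all $y$,*
$$P(\bar S_n-b_n\le y)\to\exp(-e^{-y/2}),\qquad b_n=2dt+(2d-1)\log t+\log\frac{d^{2d-1}}{\pi(d!)^2}.$$

Unlike the limit in [22], this one depends neither on the model nor on the estimator. The next result shows that the trimming cannot be reduced and that (D1) cannot be dropped.

**Theorem 2.4.** *Let $m$ be known under $H_0$, so that $\Delta_i=\Delta_i^*=0$.*

*(a) Let $d=1$, let $F$ be continuous and assume (D2). If $\liminf k_n<\infty$, then $\limsup P(\bar S_n=\infty)>0$.*

*(b) Let $X$ be uniform on $[0,1]^d$ with $d\ge2$. If $\liminf k_n/\log\log n<\infty$, there is a centered two-point error law for which $\limsup P(\bar S_n=\infty)=1$.*

*(c) Let $X=(X_0,1-X_0)$ with $X_0$ uniform on $[0,1]$, and let the $V_i$ be random signs. For every sequence $k_n=o(n)$ there is a centered error law with finite variance for which the bootstrap test based on $\bar S_n$ rejects with probability tending to one along a subsequence.*

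*In (b) and (c) the errors are independent of $X$.*

Neither half of (D2) can simply be omitted. Let $X$ be uniform on $[0,1]$ and $k_n=o(\sqrt n)$. First let $\varepsilon$ equal $\sqrt{X/(1-X)}$ with probability $1-X$, and $-\sqrt{(1-X)/X}$ otherwise. Then $\sigma^2\equiv1$, but the leftmost $k_n$ errors are all positive with probability tending to one. Next let $\varepsilon=\pm X$ with a random sign, and fit a constant by the sample mean. The estimation error has order $n^{-1/2}$ and determines the sign of the leftmost $k_n$ residuals. In both cases $P(\bar S_n=\infty)\to1$.

## 3. Application of the general results to specific models

### 3.1. Parametric models

Let $m=\gamma(\cdot,\theta_0)$ under $H_0$. This includes generalized linear models with a known link. We assume the following.

**(P1)** Near $\theta_0$, $\gamma(x,\cdot)$ has a continuous gradient $\dot\gamma(x,\cdot)$, with norm at most $b(x)$, where $Eb^r(X)<\infty$ for some $r>2$.

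**(P2)** $\hat\theta-\theta_0=n^{-1}\sum_i\psi_i+o_P(n^{-1/2})$, where $\psi_i=\psi(X_i,Y_i)$ is centered and square integrable. There are estimators $\hat\psi_i$ with $n^{-1}\sum_i\|\hat\psi_i-\psi_i\|^2\to_P0$.

The bootstrap of [22] is (2.1) with $\Delta_i^*=\dot\gamma(X_i,\hat\theta)^\top n^{-1}\sum_lV_l\hat\psi_l$.

**Theorem 3.1.** *Under $H_0$, (P1), (P2) and $E\varepsilon^2<\infty$, conditions (D3) and (D4) hold.*

### 3.2. Covariate distributions

**Theorem 3.2.** *Condition (D1) holds with $\nu=d$ in each of the following cases:*

*(a) $X$ has a density on $[0,1]^d$ that is bounded away from zero and infinity;*

*(b) $X$ is normal with a nonsingular covariance matrix.*

After the quantile transformation, (a) covers every continuous univariate design. No compactness of the support is needed.

### 3.3. Alternatives near the boundary

The trimmed test detects departures that the tests of [22] miss. Let $X$ be uniform on $[0,1]^d$, let the null hypothesis be $m\equiv0$, and take $k_n=\lceil\log n\rceil$. Suppose that
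$$Y=\delta_nI(X\le x_n)+\varepsilon,$$
with $\varepsilon$ standard normal and independent of $X$. Put $k=nF(x_n)$.

**Theorem 3.3.** *Suppose that $\log^2n\le k\le n/t^2$ and $k\delta_n^2=\beta t$ with $\beta>2d$. Then $P(\bar S_n>b_n+y)\to1$ for every $y$. For every fixed bounded weight $L$ that satisfies (C1)–(C3) under $H_0$, the process $\ell$ has the same weak limit as under $H_0$.*

### 3.4. Other models

Theorem 2.1 applies to all models treated in [22], including partial linear models and selection of variables. Condition (D3) is a parametric rate, which kernel estimators of $g$ do not attain. We do not extend Theorems 2.2 and 2.3 to such estimators.

## Appendix: Proofs

Positive constants $c,C$ may change from line to line. We use three inequalities.

First, for real numbers $A_i$, not all zero, let $D=\sum A_i$, $Q=\sum A_i^2$ and $M=\max|A_i|$. Then
$$2\sup_\lambda\sum_i\log(1+\lambda A_i)\ge\frac{D^2}{Q+M|D|}.\tag{A.1}$$
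Indeed, use $\log(1+y)\ge y-y^2/\{2(1-|y|)\}$ for $|y|<1$ and take $\lambda=D/(Q+M|D|)$.

Second, fix points $x_i\in\mathbb R^d$, let $\xi_i$ be independent, bounded and centered, and put $\Sigma(x)=\sum_{x_i\le x}\xi_i$. For real $\theta$,
$$E\sup_xe^{\theta\Sigma(x)}\le4^dEe^{\theta\sum_i\xi_i}.\tag{A.2}$$
This is Cairoli's inequality [2]. It follows by applying Doob's $L^2$ inequality to $e^{\theta\Sigma/2}$ in each coordinate in turn.

Third, Nazarov's inequality [5, Lemma A.1] states that jointly normal $N(0,1)$ variables $\Gamma_1,\dots,\Gamma_p$ satisfy
$$P(y<\max_j|\Gamma_j|\le y+\delta)\le C\delta\sqrt{\log2p}.\tag{A.3}$$

**Proof of Theorem 2.1.** (a) For fixed $\Lambda$, Taylor's formula, (C2) and (C3) give
$$\sum_i\log(1+an^{-1/2}A_i(u))=aR_n(u)-a^2T(u)/2+o_P(1),$$
uniformly in $u$ and $|a|\le\Lambda$. If $\Lambda$ is large, then with probability close to one the left side is negative at $a=\pm\Lambda$ for all $u$, and $|R_n/T|\le\Lambda$. The left side is concave and vanishes at zero, so its maximum is attained in $[-\Lambda,\Lambda]$. The claim follows.

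(b) The right side of (A.1) is at least $D^2/(2M\sum|A_i|)$, and $D=\sqrt nR_n$. ∎

The main tool is a bound on a single box that keeps track of the large errors. With $\zeta$ as in (D2), let
$$q(M)=M\,E[\zeta I(\zeta>M)].$$
Then $q(M)\to0$ as $M\to\infty$, $q(M)/M$ is nonincreasing, and
$$\int_0^\infty q(M)\,\frac{dM}{M}=E\zeta^2.\tag{A.4}$$
Put $T_M(x)=E[\varepsilon^2I(|\varepsilon|\le M,X\le x)]$. By (D2) there is $M_0\ge1$ such that $T_M\asymp F$ uniformly in $M\ge M_0$.

Let $\mathcal E$ be the event that the average in (D3) is at most $K_1$, where $K_1\ge1$ is fixed but arbitrary. On $\mathcal E$, for large $n$, we have $\max_i|\Delta_i|\le1$. Hölder's inequality also gives
$$\sum_{X_i\le x}(\Delta_i^2+\Delta_i^{*2})\le2K_1(N(x)/n)^{1-2/r}.\tag{A.5}$$

We treat both statistics together. Put $e_i=\varepsilon_i$ for $\ell$ and $e_i=V_i\varepsilon_i$ for $\ell^*$. Choose $C_0\ge2$ with $V_i^2\le2\log C_0$. Given an $\eta$-box $B=[x^-,x^+]$ and $s\ge1$, define
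$$k=nF(x^+),\qquad M=\eta\sqrt{k/s},\qquad w=nT_M(x^+),\qquad \bar e_i=e_iI(|\varepsilon_i|\le M),$$
$$Z_B=w^{-1/2}\sum_{X_i\le x^+}\bar e_i,\qquad G_B=\sum_i\varphi_i,\qquad \varphi_i=I(X_i\le x^+,|\varepsilon_i|>M)\log(C_0|\varepsilon_i|/M).$$

**Lemma A.1.** *Assume (D2). There are $\eta_0,C>0$ with the following property. Suppose that*
$$\eta\le\eta_0,\qquad M\ge M_0,\qquad q(M)\le\eta^3,\qquad 4K_1F(x^+)^{1-2/r}\le\eta^2s.$$
*Then, for large $n$, on $\mathcal E$ and outside an event of probability $Ce^{-s}$, all $x\in B$ satisfy*
$$\ell(x)\le Z_B^2+2G_B+C\sqrt\eta\,s,\qquad\text{and}\quad \ell(x)\ge Z_B^2-C\sqrt\eta\,s\ \text{ if }G_B=0.\tag{A.6}$$
*The same holds for $\ell^*$. Moreover, for all $y$,*
$$P(Z_B^2+2G_B>y)\le C\sqrt s\,e^{-y/2+C\eta s}+Ce^{-s},\tag{A.7}$$
$$P(Z_B^2+2G_B>y,\ G_B>0)\le Cs^{3/2}\eta^{-2}q(M)\,e^{-y/2+C\eta s}+Ce^{-s}.\tag{A.8}$$

**Proof.** Note that $w\asymp k$, $s\le\eta^2k$ and $|\bar e_i|\le CM$. By (D2),
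$$|E(\bar e_i|X_i)|\le q(M)/M\le\eta^2\sqrt{s/k},\qquad b:=nE[e^{\varphi_1}I(\varphi_1>0)]\le C_0s\,q(M)/\eta^2\le C_0\eta s.$$
Outside an event of probability $Ce^{-s}$, the following four statements hold.

1. $N(x^+)\le2k$ and $|Z_B|\le C_1\sqrt s$.
2. $\sum_{X_i\le x}\varepsilon_i^2I(|\varepsilon_i|\le M)=w+O(\eta k)$ for all $x\in B$.
3. $\sum_{X_i\le x}\bar e_i=\sqrt w\,Z_B+O(\sqrt{\eta ks})$ for all $x\in B$.
4. $G_B\le2s$.

The first is Bernstein's inequality. So is the second at $x=x^\pm$, since the summands are at most $M^2$, their total variance is at most $M^2w$, and $M\sqrt{ks}=\eta k$. Monotonicity extends it to $B$.

For the third, keep only the indices with $X_i\le x^+$ and $X_i\not\le x^-$, and center $\bar e_i$ given $X_i$. The centering costs at most $2\eta^2\sqrt{ks}$. The centered variables have total variance at most $C\eta k$. Apply (A.2) given the covariates with $\theta=\pm\sqrt{s/(\eta k)}$, and integrate. Since $|\theta|M=\sqrt\eta$, the right side is at most $4^de^{Cs}$, and Markov's inequality gives the claim. The fourth statement follows from $Ee^{G_B}\le e^b\le e^s$.

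Let $D(x)$ and $Q(x)$ be the sums of $\hat\varepsilon_i$ and $\hat\varepsilon_i^2$ over the indices with $X_i\le x$ and $|\varepsilon_i|\le M$. The left side of (A.5) is at most $\eta^2s$ on $B$. By statements 1–3 and the Cauchy–Schwarz inequality,
$$D(x)=\sqrt w\,Z_B+O(\sqrt{\eta ks}),\qquad Q(x)=w(1+O(\eta)),\qquad D^2(x)/Q(x)=Z_B^2+O(\sqrt\eta\,s).\tag{A.9}$$

Put $\lambda_1=\Lambda\sqrt{s/k}$, where $\Lambda$ is a large constant and $\eta_0\le\Lambda^{-3}$. Let $|\lambda|\le\lambda_1$ and $X_i\le x$. If $|\varepsilon_i|\le M$, then $|\lambda\hat\varepsilon_i|\le2\Lambda\eta\le1/2$. Otherwise $\log(1+\lambda\hat\varepsilon_i)\le\varphi_i$. Hence
$$\sum_{X_i\le x}\log(1+\lambda\hat\varepsilon_i)\le\lambda D(x)-\lambda^2Q(x)/2+C\Lambda^3\eta s+G_B.$$
If $G_B=0$, the reverse inequality holds with the error term subtracted. At $\lambda=\pm\lambda_1$ the right side is at most $(C\Lambda-c\Lambda^2+C)s<0$. By concavity the supremum over $\lambda$ is attained in $[-\lambda_1,\lambda_1]$, and this interval contains $D(x)/Q(x)$. Now (A.9) gives (A.6).

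For $\ell^*$, let $D(x)$ be $\sqrt nR_n^*(x)$ with the terms $V_i\hat\varepsilon_i$ for which $|\varepsilon_i|>M$ removed. Then (A.9) still holds. By the Cauchy–Schwarz inequality,
$$\ell^*(x)\le D^2(x)/Q(x)+\sum_iV_i^2I(\varphi_i>0)\le D^2(x)/Q(x)+2G_B,$$
with equality if $G_B=0$. This proves (A.6) for $\ell^*$.

For the tail bounds, let $\theta$ run over the integers with $|\theta|\le C_1\sqrt s+1$. On $|Z_B|\le C_1\sqrt s$ we have
$$e^{Z_B^2/2}\le2\sum_\theta e^{\theta Z_B-\theta^2/2}.$$
Write $Z_B=\sum_i\xi_i$. Then $|\theta\xi_i|\le C\eta$ and $nE\xi_i^2=1$, and $\xi_i=0$ when $\varphi_i>0$. Therefore
$$Ee^{\theta\xi_i+\varphi_i}\le1+(\theta^2/2+C\eta s+b)/n .$$
It follows that $Ee^{\theta Z_B+G_B}\le e^{\theta^2/2+C\eta s}$. A union bound over the index with $\varphi_i>0$ gives
$$E[e^{\theta Z_B+G_B}I(G_B>0)]\le b\,e^{\theta^2/2+C\eta s}.$$
Sum over $\theta$ and apply Markov's inequality to $e^{Z_B^2/2+G_B}$. ∎

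The next lemma is a version of the Gaussian approximation of [4], proved by their method. Its bound must not involve $\log n$, so we give the argument.

**Lemma A.2.** *Let $\xi_i\in\mathbb R^p$ be independent and centered, with $|\xi_{ij}|\le\tau\le1$ and $\sum_iE\xi_{ij}^2\le2$. Let $\Gamma$ be centered normal with unit variances. Suppose that the covariance matrices of $\Gamma$ and $\sum_i\xi_i$ differ entrywise by at most $\tau$. Then*
$$\sup_y\Big|P\Big(\max_j\Big|\sum_i\xi_{ij}\Big|\le y\Big)-P(\max_j|\Gamma_j|\le y)\Big|\le C\tau^{1/4}(\log2p)^{3/2}.$$

**Proof.** Append the negatives of all coordinates to remove the absolute values. Let $\beta=\tau^{-1/4}$. Let $\chi$ be smooth and decrease from $1$ to $0$ on $[0,1]$, being constant elsewhere. Put $\Phi(z)=\chi(\log\sum_je^{\beta(z_j-y)})$. Then
$$I(\max_jz_j\le y-\beta^{-1}\log2p)\le\Phi(z)\le I(\max_jz_j\le y+\beta^{-1}).$$
With $\pi_j=e^{\beta z_j}/\sum_le^{\beta z_l}$, we have $\sum_{j,k}|\partial_{jk}\Phi|\le C\beta^2$ and $|\partial_{jkl}\Phi|\le C\beta^3U_{jkl}$, where
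$$U_{jkl}=\pi_j\pi_k\pi_l+(\delta_{jk}+\delta_{jl})\pi_k\pi_l+\delta_{kl}\pi_j\pi_k+\delta_{jk}\delta_{kl}\pi_j .$$
These functions sum to $5$. Each changes by a bounded factor when the coordinates of $z$ move by at most $\tau$.

Take $\Gamma$ independent of the $\xi_i$, and let $Z=\sqrt\theta\sum_i\xi_i+\sqrt{1-\theta}\,\Gamma$. Gaussian integration by parts gives
$$2\frac{d}{d\theta}E\Phi(Z)=\theta^{-1/2}\sum_{i,j}E[\xi_{ij}\partial_j\Phi(Z)]-\sum_{j,k}E(\Gamma_j\Gamma_k)E\partial_{jk}\Phi(Z).$$
Expand about $Z-\sqrt\theta\xi_i$, which is independent of $\xi_i$. The first sum equals $\sum_{i,j,k}E(\xi_{ij}\xi_{ik})E\partial_{jk}\Phi(Z)$ up to an error of at most
$$C\tau\beta^3\sum_{j,k,l}\Big(\sum_iE|\xi_{ij}\xi_{ik}|\Big)EU_{jkl}(Z)\le C\tau\beta^3.$$
The derivative is thus $O(\tau\beta^3)$. Integrate over $\theta\in(0,1)$ and use (A.3). ∎

**Proof of Theorem 2.2.** Steps 1–3 apply to both $\ell$ and $\ell^*$. Since $K_1$ is arbitrary, we may work on $\mathcal E$. Boxes covering a layer are always taken to meet it, so that $e^{-j}\le F(x^+)\le e^{2-j}$.

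*Step 1: coarse bounds.* Fix a small $\eta_1$ and cover each layer by $\eta_1$-boxes, called coarse. By (A.6) and (A.7), there are constants $c_1$ and $s_1=s_1(K_1)$ such that, for $s_1\le s\le c_1k$,
$$P(\mathcal E,\ \sup_B\ell>y)\le Ce^{-y/2+s/(40\nu)}+Ce^{-s}.\tag{A.10}$$
In particular,
$$P(\mathcal E,\ \sup_B\ell>s)\le Ce^{-s/3}\qquad(s_1\le s\le c_1k).\tag{A.11}$$

An orthant with $F(x)=0$ almost surely contains at most $d$ observations. Indeed, at most $d$ observations determine the coordinatewise maximum of those in the orthant, and any other would fall in a null set determined by them.

For a box in layer $j>h+5$, the binomial tail bound gives $P(N(x^+)\ge k_n)\le e^{(h+3-j)k_n}$. The sum over all these boxes is $O(h^{\nu-1}e^{-k_n})$, which tends to zero by (D0). So only the layers $j\le h+5$ matter, and there $k\ge ck_n$.

Summing (A.11) with $s=c_1k$ over these layers gives $O(h^{\nu-1}e^{-ck_n})=o(1)$. Hence, with probability tending to one,
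$$\sup_B\ell\le c_1k\quad\text{for every coarse box in these layers.}\tag{A.12}$$

*Step 2: irregular layers.* From now on let
$$\eta=t^{-8},\qquad s=5\nu t,\qquad y_n=(2\nu-\tfrac12)t.$$
Call layer $j$ *regular* if $\sqrt h\le j\le h-\sqrt h$ and
$$q(\eta\sqrt{k/s})\le h^{-1/2}\quad\text{for all }k\in[ne^{-j},ne^{2-j}].$$
If $q(M)>h^{-1/2}$, the interval $[M/2,M]$ contributes at least $h^{-1/2}/2$ to (A.4). The intervals arising from different layers have bounded overlap. So only $O(\sqrt h)$ of the layers $j\le h+5$ are irregular, and they are covered by $O(h^{\nu-1/2})$ coarse boxes.

For those boxes with $c_1k\ge s$, summing (A.10) at $y=y_n$ gives $O(h^{-1/8})$. If $\nu>1$ there are no others, by (D0). If $\nu=1$, the boxes with $c_1k\le t$ have $\sup_B\ell\le t<y_n$ by (A.12). There are $O(1)$ boxes with $t<c_1k<s$, and (A.11) at level $t$ handles them. Thus $\ell\le y_n$ on the irregular layers $j\le h+5$, with probability tending to one.

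*Step 3: regular layers.* Cover the regular layers by $\eta$-boxes, called fine. Their number is $p\le h^{\nu+o(1)}$. They satisfy the hypotheses of Lemma A.1 for large $n$. Since $nF(x^-)\ge k_ne^{\sqrt h}/2$, Chernoff's bound shows that $N(x^-)\ge k_n$ for all of them, with probability tending to one.

By (A.8), the probability that some fine box has $G_B>0$ and $Z_B^2+2G_B>y_n$ is at most
$$h^{\nu+o(1)}\,h^{-1/2}\,h^{-\nu+1/4}+Cpe^{-s}\to0.$$
As $\sqrt\eta\,s\to0$, (A.6) and Step 2 give
$$\bar S_n\vee y_n=\big(\max_BZ_B^2\big)\vee y_n+o_P(1).\tag{A.13}$$
The same holds for $\bar S_n^*$ with the bootstrap version of $Z_B$.

*Step 4: Gaussian approximation.* For fine boxes $B,B'$ with upper corners $x,x'$ and truncation levels $M\le M'$, put
$$\rho_{BB'}=\frac{T_M(x\wedge x')}{\sqrt{T_M(x)T_{M'}(x')}}\le C\,\frac{F(x\wedge x')}{\sqrt{F(x)F(x')}}.\tag{A.14}$$
This is a Gram matrix with unit diagonal. Let $\Gamma$ be centered normal with this covariance, and let $\Xi_n=\max_B\Gamma_B^2$.

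The summands of $Z_B$ are bounded by $C\eta/\sqrt s$. For the original statistic, $|EZ_B|\le C\sqrt s\,q(M)/\eta\le h^{-1/2+o(1)}$, and the covariances are $\rho_{BB'}-n^{-1}EZ_BEZ_{B'}$. For the bootstrap, the summands are centered given the data. By Bernstein's inequality, their conditional covariances are all within $C\eta$ of $\rho_{BB'}$ outside an event of probability $2p^2e^{-s}\to0$. Lemma A.2 therefore applies in both cases with $\tau=C\eta$, after centering. Its bound is $O(t^{-1/2})$.

We next show that $\Xi_n/t\to_P2\nu$. The upper bound is a union bound. For the lower bound, take the points of (D1)(ii) with $l=h$ and a small $\delta$. A coarse or fine box contains at most one of them. By Step 2, at least $h^{\nu-\delta}/2$ of them lie in regular layers.

Replacing a point by the upper corner of its fine box moves $I(X\le x)/\sqrt{F(x)}$ by $O(\sqrt\eta)$ in $L^2$. By (A.14), the corresponding $\Gamma_B$ have correlations at most $C\delta$. Slepian's comparison with an equicorrelated vector gives
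$$\Xi_n\ge2(1-C\delta)(\nu-\delta)t\,(1+o_P(1)).$$
Let $\delta\downarrow0$.

In particular $P(\Xi_n\le y_n+1)\to0$. By (A.3), $P(y<\Xi_n\le y+\epsilon)\le C\epsilon$ for $y\ge y_n/2$, so errors of size $o_P(1)$ are harmless. Together with (A.13), this shows that
$$\sup_y|P(\bar S_n\le y)-P(\Xi_n\le y)|\to0,\qquad \sup_y|P^*(\bar S_n^*\le y)-P(\Xi_n\le y)|\to_P0.\tag{A.15}$$
The law of $\Xi_n$ is continuous, and part (a) follows.

*Step 5: the integral.* Fix an integer $J$ and let $U_J=\{F>e^{-J}\}$. On $U_J$ the trimming is eventually inactive. Conditions (C2) and (C3) hold there, by (D2), (D3) and the Glivenko–Cantelli theorem. Theorem 2.1(a) and (D4) show that the integrals of $\ell$ and $\ell^*$ over $U_J$ converge in law to $\int_{U_J}W^2\omega\,dF$. Here $\hat F$ may be replaced by $F$, by the law of large numbers applied to a finite net of a compact set carrying most of the law of $R$.

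By Step 1, the rest of the integral is, with probability tending to one, at most
$$C\sum_B\hat F(x^+)\min(\sup_B\ell,\,c_1k),$$
summed over the coarse boxes in the layers $J<j\le h+5$. By (A.11), the minimum has a bounded second moment on $\mathcal E$. Also $E\hat F^2(x^+)\le2F^2(x^+)$, since $k\ge1$. By the Cauchy–Schwarz inequality, the expectation of the sum on $\mathcal E$ is at most $C(K_1)\sum_{j>J}j^{\nu-1}e^{-j}$.

This bound tends to zero as $J\to\infty$. The integrals over $U_J$ are thus tight uniformly in $J$, so their monotone limit $\int W^2\omega\,dF$ is finite. Part (b) follows. ∎

**Proof of Theorem 2.3.** Condition (D1) holds by Theorem 3.2(a). By (A.15) it suffices to find the limit law of $\Xi_n$. Write $\|\cdot\|$ for the $\ell_1$ norm and $u=\sqrt{b_n+y}$.

Take as fine boxes the images of the cubes of the lattice $c\eta\mathbb Z^d$ under $z\mapsto e^{-z}$, coordinatewise. Index $\Gamma$ by $z=-\log x^+$. Let $\mathcal Z$ consist of the indices whose coordinates are all at least $\sqrt h$.

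Since $-\log F(e^{-z})=\|z\|+O(1)$, the set $\mathcal Z$ differs by only $h^{d-1/2+o(1)}$ points both from the full index set and from the set of lattice points in the simplex $\{z\ge0:\|z\|\le h\}$. A union bound shows that these points do not affect the limits below.

*Comparison of correlations.* Fix $\kappa>1$. For large $n$ and $z,z'\in\mathcal Z$,
$$e^{-\kappa\|z-z'\|/2}-h^{-a}\le\rho_{zz'}\le e^{-\|z-z'\|/(2\kappa)}+h^{-a},\qquad a=1/(5\kappa).\tag{A.16}$$
To see this, let $M\le M'$ be the two truncation levels. By (D2) and (D5), the density of $T_M$ converges to a positive constant, uniformly on $[0,e^{-\sqrt h}]^d$. The derivative of $\log T_M(x)$ with respect to each $\log x_l$ thus lies in $[1/\kappa,\kappa]$. Hence $T_M(x\wedge x')/\sqrt{T_M(x)T_M(x')}$ lies between the two exponentials in (A.16).

If $M'\le h^{1/4}M$, then
$$0\le T_{M'}(x')-T_M(x')\le F(x')M'q(M)/M\le h^{-1/4}F(x'),$$
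and (A.16) follows. Otherwise $F(x)/F(x')<h^{-1/2}$. Then $0\le\rho_{zz'}\le Ch^{-1/4}$ by (A.14), and both exponentials are $O(h^{-1/(4\kappa)})$.

*One-sided maximum.* We use the following case of [18, Theorem 3.1]. Let $O$ be a continuous centered stationary Gaussian field with correlation $e^{-\|z\|}$, and let $A\subset[0,\infty)^d$ be Jordan measurable with volume $|A|>0$. If $u\to\infty$ and $l^du^{2d}P(N(0,1)>u)\to\tau\in(0,\infty)$, then $P(\sup_{lA}O\le u)\to e^{-\tau|A|}$.

Let $O_\kappa$ have correlation $e^{-\kappa\|z\|/2}$. Take $l=\kappa h/2$ and the unit simplex, which has volume $1/d!$. The definition of $b_n$ gives $\tau|A|=\kappa^de^{-y/2}/2$. By the inequalities of Dudley and Borell, the largest oscillation of $O_\kappa$ over the lattice cubes is $O_P(\sqrt{\eta t})=o_P(1/u)$. Hence
$$P(\max_{\mathcal Z}O_\kappa\le u)\to\exp(-\kappa^de^{-y/2}/2),$$
and likewise with $1/\kappa$ in place of $\kappa$.

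Multiply any of the fields by $\sqrt{1-h^{-a/2}}$ and add one common independent $N(0,h^{-a/2})$ variable. This changes its maximum by $o_P(1/u)$ and turns a correlation $\rho$ into $\rho+h^{-a/2}(1-\rho)$. For distinct points $1-\rho\ge c\eta$, so the increase exceeds $h^{-a}$. Slepian's inequality can therefore be applied to both sides of (A.16). Letting $\kappa\downarrow1$ yields
$$P(\max_{\mathcal Z}\Gamma\le u)\to\exp(-e^{-y/2}/2).$$

*Two-sided maximum.* Compare $(\Gamma,-\Gamma)$ with $(\Gamma,\Gamma')$, where $\Gamma'$ is an independent copy. By the interpolation formula in the proof of [14, Theorem 4.2.1], the probabilities that all coordinates are at most $u$ differ by at most
$$\sum_{z,z'}\rho_{zz'}\int_0^1\phi(u,u;-\theta\rho_{zz'})\,d\theta,$$
where $\phi$ is the standard bivariate normal density with the indicated correlation. For $0\le\rho<1$ and $u\ge1$,
$$\phi(u,u;-\rho)\le(1-\rho)^{-1/2}e^{-u^2/(1-\rho)}\le Ce^{-u^2}.$$
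By (A.14), $\rho_{zz'}\le Ce^{-\|z-z'\|/2}$, so $\sum\rho_{zz'}\le h^{d+o(1)}$. Since $e^{-u^2}\le h^{-2d}$ for large $n$, the difference tends to zero. Thus $P(\Xi_n\le u^2)\to\exp(-e^{-y/2})$. ∎

**Proof of Theorem 2.4.** (a) By (D2), $E(\varepsilon^+|X)=E(|\varepsilon|\,|X)/2$ is bounded below and $\sigma^2$ is bounded above. So $P(\varepsilon>0|X)\ge c$. The leftmost $k_n$ errors are all positive with probability at least $c^{k_n}$.

(b) Let $l=\log n$. Along a subsequence, $k_n\le k:=\Lambda\log l$ for a constant $\Lambda\ge4$. Choose a centered two-point law with $P(\varepsilon<0)=1/(12\Lambda)$. Consider the orthants with corners
$$(l^{-2j},\ 2kl^{2j}/n,\ 1,\dots,1),\qquad 1\le j\le\sqrt l.$$
Each has probability $2k/n$, so it contains fewer than $k$ observations with probability at most $e^{-k/4}\le1/l$.

The part of the $j$-th orthant with first coordinate at most $l^{-2j-2}$ has expected count $2k/l^2$. With probability tending to one, all these parts are empty and all the orthants contain at least $k$ observations.

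The remaining parts are disjoint. Each is free of negative errors with probability at least $(1-k/(6\Lambda n))^n\ge l^{-1/4}$. These events are negatively correlated, and their expected number tends to infinity. By Chebyshev's inequality one of them occurs with probability tending to one, and then $\bar S_n=\infty$.

(c) The orthants are now the intervals of $X_0$. Put
$$k(n)=\max(k_n,\lceil\log^4n\rceil),\qquad l=\log(n/k(n)).$$
Then $l\to\infty$, $k(n)\ge l^4$, and $\log(n/k_n)\le l+5\log l$ for large $n$.

We choose $n_1<n_2<\cdots$ recursively. Write $\kappa_j=k(n_j)$, and require $\kappa_j\ge16\kappa_{j-1}$ with $\kappa_0=1$. Let
$$\varepsilon=\xi+\sum_{j\ge1}j^{-1}\sqrt{\kappa_j}\,(\kappa_j^{-1}-B_j),$$
where $\xi$ is a random sign, $B_j$ is Bernoulli$(1/\kappa_j)$, and all are independent. Then $E\varepsilon=0$, $E\varepsilon^2<3$ and $|\varepsilon|\ge1/2$.

*The statistic.* Let $n=n_j$ and $k=\kappa_j$. Split the ordered sample into $\lfloor e^l\rfloor$ blocks of $k$ consecutive observations. With probability at least $1/5$, all Bernoulli variables of index at least $j$ vanish throughout a given block. Its errors are then $\varepsilon_i'+\mu$, where $1\le j\sqrt k\,\mu\le2$. The $\varepsilon_i'$ are i.i.d., bounded and centered, with variance $\sigma^2\in[1,3]$. Their law depends only on $n_1,\dots,n_{j-1}$.

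Put $z=\sqrt{2l-4\log l}$, which is $o(k^{1/6})$. Cramér's moderate deviation theorem [16, Chapter VIII] gives, for $n_j$ large enough,
$$P\Big(\sum\varepsilon_i'\ge\sigma\sqrt k\,z\Big)\ge\tfrac12P(N(0,1)>z)\ge cl^{3/2}e^{-l}.$$
By Hoeffding's inequality, $\sum(\varepsilon_i'+\mu)^2\le k\sigma^2(1+1/l)$ except with probability $e^{-c_jl^2}$, where $c_j$ depends only on the law of $\varepsilon_i'$.

A block therefore has all three properties with probability at least $le^{-l}$. Some block has them with probability at least $1-e^{-l/2}$. The right side of (A.1) increases with $|D|$, so for large $n_j$ such a block gives
$$\bar S_n\ge\frac{(z+1/(2j))^2}{1+2/l}\ge2l+\sqrt l/j.$$
We take $n_j$ so large that also $\sqrt l/j>20\log l$.

*The critical value.* Give observation $i$ the weight $\varepsilon_i^2$. The total weight is at most $ln$ with probability at least $1-3/l$. Every admissible interval has weight at least $k_n/4$.

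For $v=2^ik_n/4\le ln$, $i\ge0$, consider the intervals with weight in $[v,2v)$. Classify them by the bins of length $v/l$ that contain the cumulative weights at their two ends. There are $O(l^3n/v)$ classes, hence $O(l^3n/k_n)$ in all. The smallest interval containing a class has at most $1+2/l$ times the weight of any member.

Apply (A.2) within each class, together with $Ee^{\theta V_i}\le e^{\theta^2/2}$. This gives
$$P^*(\bar S_n^*>y)\le Cl^3(n/k_n)e^{-y/(2+4/l)}.$$
At $y=2l+20\log l$ the bound is $O(l^{-2})$. So the test rejects with probability tending to one along $(n_j)$, at every fixed level. ∎

**Proof of Theorem 3.1.** Both $\hat\theta-\theta_0$ and $n^{-1}\sum V_l\hat\psi_l$ are $O_P(n^{-1/2})$. Hence $|\Delta_i|+|\Delta_i^*|\le b(X_i)O_P(n^{-1/2})$ uniformly in $i$, which gives (D3).

Let $G(x)=E[\dot\gamma(X,\theta_0)I(X\le x)]$. By (P1), (P2), dominated convergence and the Glivenko–Cantelli theorem, uniformly in $x$,
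$$R_n(x)=n^{-1/2}\sum_i\{\varepsilon_iI(X_i\le x)-G(x)^\top\psi_i\}+o_P(1).$$
The same expansion holds for $R_n^*$ with the $i$-th summand multiplied by $V_i$. Here the term $n^{-1/2}\sum V_i\Delta_iI(X_i\le x)$ is negligible because $EV_i=0$.

The summands form a Donsker class, being sums from a VC class with square integrable envelope and a bounded finite-dimensional class. The conditional multiplier central limit theorem [21, Theorem 2.9.6] gives (D4). ∎

**Proof of Theorem 3.2.** (a) Here $F(e^{-z})\asymp e^{-\|z\|}$. The cubes of the lattice $c\eta\mathbb Z^d$ in the variable $z$ give $\eta$-boxes, and $O(j^{d-1}\eta^{-d})$ of them meet the $j$-th layer. Moreover,
$$F(x\wedge x')\le Ce^{-\|z-z'\|/2}\sqrt{F(x)F(x')}.$$
For (ii), take the points with $\|z\|\le l-C$ in a lattice of large fixed mesh.

(b) Let $X\sim N(0,\Sigma)$ with density $\phi$. By Prékopa's theorem, $\log F$ is concave. Choose $a=C\sqrt{j+\log(1/\eta)}$ so that $P(\|X\|_\infty\ge a)\le\eta e^{-j}/8$.

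Points in the $j$-th layer have all coordinates above $-a$. Capping their coordinates at $a$ changes $F$ by at most $\eta e^{-j}/8$. On $[-2a,a]^d$ we have $\log F\ge-Ca^2$, so by concavity the partial derivatives of $\log F$ on $[-a,a]^d$ are at most $Ca$. Divide this cube by a lattice of mesh about $c\eta/a$, and extend the uppermost cells to infinity. The cells meeting the layer are $\eta$-boxes, and their lower corners satisfy $-j-1\le\log F\le1-j$.

The lattice lies on $O((a^2/\eta)^{d-1})$ lines parallel to $\mathbf 1=(1,\dots,1)$. Let $j\ge3$. Since $\log F(x+2a\mathbf 1)\ge-1/2$ on the cube, concavity shows that the slope of $\log F$ along $\mathbf 1$ is at least $j/(4a)$ at each such corner. Each line thus carries $O(a^2/(j\eta))$ of the corners, a bound that is trivial for $j\le2$. As $a^2\le Cj/\eta$, the total is $O(j^{d-1}\eta^{-2d})$. This proves (i).

For (ii), let $v(x)=-\Sigma^{-1}x$ be the gradient of $\log\phi$. Fix a closed cube $A$ on which $v>0$ and $x^\top\Sigma^{-1}x\le1$. On $\sqrt l\,A$ all coordinates of $v$ have order $\sqrt l$. Hence, for large $l$,
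$$F(x)=\phi(x)\int_{u\ge0}e^{-v(x)^\top u-u^\top\Sigma^{-1}u/2}\,du\asymp l^{-d/2}\phi(x),$$
and $F(x)\ge e^{-l}$. The cube is closed under $\wedge$, so
$$F(x\wedge x')\le Ce^{-c\sqrt l\|x-x'\|}\sqrt{F(x)F(x')}.$$
A lattice of mesh $\Lambda/\sqrt l$, with $\Lambda$ large, supplies of the order of $l^d$ suitable points. ∎

**Proof of Theorem 3.3.** For the orthant $\{X\le x_n\}$, in the notation of (A.1),
$$|D|=\sqrt{\beta tk}\,(1+o_P(1)),\qquad Q=k(1+o_P(1)),\qquad M=O_P(\sqrt{\log k}).$$
Hence $M|D|=o_P(k)$ and $\ell(x_n)\ge\beta t(1+o_P(1))$. Since $N(x_n)\ge k_n$ with probability tending to one and $b_n\sim2dt$, the first claim follows.

For a bounded weight $L$, the alternative changes $R_n$ by at most $Cn^{-1/2}|\delta_n|N(x_n)=O_P(t^{-1/2})$, uniformly in $u$. It does not affect (C2) or (C3). The second claim follows from Theorem 2.1(a). ∎
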